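\documentclass[a4paper,11pt]{article}
\title{Equivariant virtual Betti numbers of $\mathcal{AS}$-sets from a single quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\newcommand{\AS}{\mathcal{AS}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of F.~Priziac's theorem on the equivariant virtual Betti numbers of a $G$-$\AS$-set $X$, for $G$ finite: the $q$-th of them is the ordinary $q$-th virtual Betti number of one quotient $(X\times E)/G$, where $E$ is a compact Stiefel manifold.
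\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{MP03}, C.~McCrory and A.~Parusi\'nski extended the mod $2$ Betti numbers of compact nonsingular real algebraic varieties to additive invariants $\beta_q$ of all real algebraic varieties, the virtual Betti numbers. G.~Fichou defined them for $\AS$-sets in \cite{Fic05}, and their invariance under bijections with $\AS$-graph was established in \cite{MP11}. For $\AS$-sets with an action of a finite group $G$, a first equivariant version was built in \cite{Fic08} by weak factorization. It was shown there to be invariant under equivariant Nash isomorphisms.

In \cite{Pri19}, F.~Priziac obtained a second version $\beta_q(\,\cdot\,;G)$. His main result, Theorem 5.12 there, says that these integers are additive, are preserved by equivariant homeomorphisms with $\AS$-graph, give the dimensions of the Borel equivariant homology groups on compact nonsingular sets, and are determined by these properties. His proof starts with a study of real geometric quotients through invariant rings and complexification. It then takes the inductive limit of the Nash constructible filtrations of the quotients of $X$ times Stiefel manifolds, bounds the rows of the resulting spectral sequence, and defines $\beta_q(X;G)$ as the Euler characteristic of a row. The recent paper \cite{Pri26} generalizes the quotients to compact groups and announces the same route to additive invariants.

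In this paper, we observe that no limit is needed once $q$ is fixed. If $E$ is a $q$-connected compact Stiefel manifold on which $G$ acts freely, the formula
$$\beta_q(X;G)=\beta_q\big((X\times E)/G\big)$$
defines an invariant that inherits each required property from $\beta_q$ (theorem \ref{main}). Existence thus requires no equivariant filtered complex, no spectral sequence and no induction on dimension. Additivity for non-closed inclusions, which takes two further inductions in \cite{Pri19}, comes at the same time, and so does invariance under discontinuous bijections. The theory of geometric quotients is replaced by one explicit polynomial map. Equivariant resolution of singularities is used in a single lemma, which gives uniqueness and shows that the formula above agrees with the spectral sequence formula of \cite{Pri19} (proposition \ref{comparison}).

We use no result of \cite{Pri19} or \cite{Pri26}. Apart from textbook facts, the proof rests on the non-equivariant theory of \cite{MP11} and on resolution of singularities, both of which are also inputs of \cite{Pri19}. Several ideas are borrowed. Finite-dimensional approximation of the Borel construction goes back to \cite{Bor}, and defining an equivariant invariant degree by degree on such approximations is the method of B.~Totaro \cite{Tot} and of D.~Edidin and W.~Graham \cite{EG} for Chow groups. The sets $(X\times E)/G$ and the linearization of the action are those of \cite{Pri19}. Lifting arcs to show that a free quotient is an $\AS$-set is the argument of \cite[Proposition 3.15]{Fic08}, taken up in \cite{Pri19,Pri26}. Our explicit map is the resolvent used by E.~Noether \cite{Noe}. Lemma \ref{reduction} is an equivariant form of K.~Kurdyka's description of arc-symmetric sets \cite{Kur}, and deducing uniqueness from resolution is standard \cite{MP03,Fic08,Pri19}.

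\medskip

Section \ref{secquot} recalls the definitions and constructs the quotients. Section \ref{secborel} applies this construction to products with Stiefel manifolds, and section \ref{secmain} proves the theorem.

In section \ref{secappl}, we read the invariants of \cite{Fic08} off the same quotients. It follows that they too are preserved by equivariant bijections with $\AS$-graph, a point left open in \cite[Remark 8.10]{Pri16} and, for homeomorphisms, in the introduction of \cite{Pri19}.

The group $G$ is finite everywhere below, and homology has coefficients in $\Z_2=\Z/2\Z$.

\section{Quotient of an $\AS$-set by a free action} \label{secquot}

\subsection{$\AS$-sets and $G$-$\AS$-sets} \label{conventions}

A semialgebraic subset $F$ of $\PP^m(\R)$ is \emph{arc-symmetric} if it contains every analytic arc $\gamma:(-1,1)\to\PP^m(\R)$ such that $\gamma((-1,0))\subset F$. An \emph{$\AS$-set} is a finite Boolean combination of such sets. We will work with bounded subsets of $\R^m\subset\PP^m(\R)$. By \cite[section 3]{KP}, a bounded semialgebraic set $A\subset \R^m$ is an $\AS$-set if and only if every analytic arc $\gamma:(-1,1)\to\R^m$ satisfies
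\begin{equation} \label{arc}
\gamma((-1,0))\subset A\quad\Longrightarrow\quad\gamma((0,\epsilon))\subset A\ \text{ for some }\epsilon>0.
\end{equation}
In particular, products of $\AS$-sets are $\AS$-sets.

A \emph{Nash manifold} is a semialgebraic analytic submanifold of some $\R^m$. By the identity theorem, an analytic arc that spends an open interval of time in a compact analytic submanifold lies entirely in it. Compact Nash manifolds are therefore $\AS$-sets.

We take the following non-equivariant result as known. See \cite[sections 3 and 4]{MP11}, and also \cite[Theorem 4.14 and Remark 4.15]{Cam}.

\begin{theo}[McCrory--Parusi\'nski, Fichou] \label{virtual}
For each $q\in\N$, there is an integer-valued function $\beta_q$ on $\AS$-sets such that
\begin{enumerate}
\item $\beta_q(A)=\beta_q(A')$ if there is a bijection $A\to A'$ with $\AS$-graph,
\item $\beta_q(A)=\beta_q(B)+\beta_q(A\setminus B)$ for all $\AS$-sets $B\subset A$,
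\item $\beta_q(A)=\dim H_q(A)$ if $A$ is a compact Nash manifold.
\end{enumerate}
\end{theo}

A \emph{$G$-$\AS$-set} is an $\AS$-set $X\subset\PP^m(\R)$ together with a biregular action of $G$ on its Zariski closure $Z$ that preserves $X$.

Let $\iota:\PP^m(\R)\to\R^{(m+1)^2}$ send a line to the matrix of the orthogonal projection onto it. This is a biregular embedding \cite[Theorem 3.4.4]{BCR} with values in the unit sphere. The map $z\mapsto(\iota(g^{-1}z))_{g\in G}$ is then a biregular embedding of $Z$, its image being the graph of a regular map on $\iota(Z)$. It is equivariant when $G$ permutes the factors. We may thus assume that
\begin{center}
\emph{$X$ is a $G$-stable $\AS$-subset of a sphere $\Sigma$ centred at the origin\\ of an orthogonal representation of $G$.}
\end{center}

Compact nonsingular $\AS$-sets are, up to isomorphism, the unions of connected components of compact nonsingular real algebraic sets \cite[section 3.1]{Fic08}. In particular they are compact Nash manifolds, which is all that the existence proof will use.

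\subsection{Orbit maps}

Let $W$ be an orthogonal representation of $G$, and let $N\subset W$ be a $G$-stable compact Nash manifold on which $G$ acts freely.

\begin{de}
An orbit map of $N$ is a polynomial map $\pi:N\to\R^m$ that is an immersion and whose nonempty fibres are exactly the orbits of $G$.
\end{de}

\begin{lem} \label{resolvent}
The manifold $N$ has an orbit map.
\end{lem}

\begin{proof}
For $z\in N$, consider the following polynomial in $(t,\xi)\in\R\times W$:
$$\pi(z):=\prod_{g\in G}\big(t-\langle gz,\xi\rangle\big).$$
Its coefficients are invariant polynomial functions of $z$. By unique factorization, $\pi(z)$ determines the orbit of $z$. For $v\in W$, we have
$$d\pi_z(v)=-\sum_{g\in G}\langle gv,\xi\rangle\prod_{h\neq g}\big(t-\langle hz,\xi\rangle\big).$$
The substitution $t=\langle z,\xi\rangle$ turns this into $-\langle v,\xi\rangle\prod_{h\neq 1}\langle z-hz,\xi\rangle$. Since $hz\neq z$ for $h\neq1$, this polynomial in $\xi$ is nonzero whenever $v\neq0$.
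\end{proof}

\begin{lem} \label{quotient}
Let $\pi$ be an orbit map of $N$ and let $A\subset N$ be a $G$-stable $\AS$-set. Then $\pi(A)$ is an $\AS$-set, and $\pi$ induces a homeomorphism $A/G\to\pi(A)$. If $A$ is a compact Nash manifold, so is $\pi(A)$.
\end{lem}

\begin{proof}
As the action is free, $N/G$ is a compact analytic manifold. The map $N/G\to\R^m$ induced by $\pi$ is an injective analytic immersion, hence an embedding. So $\pi(N)$ is a compact analytic submanifold, $\pi:N\to\pi(N)$ is an analytic covering, and $A/G\to\pi(A)$ is a homeomorphism. The set $\pi(A)$ is bounded, and it is semialgebraic by the Tarski--Seidenberg theorem. Applying these remarks with $A$ in place of $N$ gives the last assertion.

We check (\ref{arc}). Let $\gamma$ be an analytic arc with $\gamma((-1,0))\subset\pi(A)$. By the identity theorem, $\gamma$ lies in $\pi(N)$, so it lifts to an analytic arc $\widetilde\gamma$ in $N$. We have $\widetilde\gamma((-1,0))\subset\pi^{-1}(\pi(A))=A$. Hence $\widetilde\gamma((0,\epsilon))\subset A$ for some $\epsilon>0$, and $\gamma((0,\epsilon))\subset\pi(A)$.
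\end{proof}

\section{Finite-dimensional models for the Borel construction} \label{secborel}

\subsection{The quotients $X_k$ and their functoriality}

Fix an embedding $G\subset O_n(\R)$, for instance the regular representation. For $k\geq1$, consider the Stiefel manifold
$$E_k:=\{a\in M_{n+k,n}(\R)\mid {}^t\!a\,a=I_n\}.$$
It is a compact Nash manifold, being an algebraic set and an orbit of $O_{n+k}(\R)$. It is $(k-1)$-connected \cite[Example 4.53]{Hat}. The orthogonal action $g\cdot a:=ag^{-1}$ is free on $E_k$, because each $a\in E_k$ has a left inverse.

Given a $G$-$\AS$-set $X\subset\Sigma$, choose an orbit map $\pi$ of $\Sigma\times E_k$, equipped with the diagonal action, and put
$$X_k:=\pi(X\times E_k).$$
By lemma \ref{quotient}, this is an $\AS$-set homeomorphic to $(X\times E_k)/G$.

\begin{lem} \label{functorial}
Let $X\subset\Sigma$ and $X'\subset\Sigma'$ be $G$-$\AS$-sets, and define $X_k$ and $X'_k$ by any orbit maps $\pi$ and $\pi'$. An equivariant bijection $f:X\to X'$ with $\AS$-graph induces a bijection $f_k:X_k\to X'_k$ with $\AS$-graph. If $f$ is a homeomorphism, so is $f_k$.
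\end{lem}

\begin{proof}
Let $f_k$ be the map induced on orbit spaces by $f\times\mathrm{id}$. Only the assertion on the graph needs a proof. Consider the polynomial immersion
$$\rho(x,x',a):=\big(\pi(x,a),\pi'(x',a)\big)$$
of $\Sigma\times\Sigma'\times E_k$. It is constant on orbits. If $\rho(y,y',b)=\rho(x,x',a)$, then $(y,b)=g\cdot(x,a)$ and $(y',b)=h\cdot(x',a)$ for some $g,h\in G$, and $g=h$ because the action on $E_k$ is free. So $\rho$ is an orbit map. The graph $\Gamma$ of $f$ is a $G$-stable $\AS$-set, and the graph of $f_k$ is $\rho(\Gamma\times E_k)$. We conclude by lemma \ref{quotient}.
\end{proof}

Taking $f$ to be the identity, we see that, up to a homeomorphism with $\AS$-graph, $X_k$ depends neither on the orbit map nor on the embedding of $X$ in a sphere.

\subsection{Equivariant homology}

Let $EG$ be the total space of a universal principal $G$-bundle. The equivariant homology of $X$ is $H^G_*(X):=H_*((X\times EG)/G)$.

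\begin{lem} \label{borel}
For $q<k$, there is an isomorphism $H_q((X\times E_k)/G)\cong H^G_q(X)$. These isomorphisms are compatible with the inclusions $E_k\subset E_{k+1}$ obtained by adding a row of zeros.
\end{lem}

\begin{proof}
The two projections
$$(X\times E_k)/G\longleftarrow(X\times E_k\times EG)/G\longrightarrow(X\times EG)/G$$
are fibre bundles, with fibres $EG$ and $E_k$ respectively. Both fibres are $(k-1)$-connected, so both maps induce isomorphisms on $H_q$ for $q<k$. They commute with the inclusions.
\end{proof}

\section{The equivariant virtual Betti numbers} \label{secmain}

\subsection{Reduction to compact nonsingular sets}

This paragraph is not needed for existence. We use equivariant resolution of singularities in the following form. Let $Z\subset\Sigma$ be a $G$-stable algebraic set of dimension $d$. Then there are a compact nonsingular real algebraic set $\widetilde Z$ of pure dimension $d$ with a biregular action of $G$, an equivariant regular map $\sigma:\widetilde Z\to Z$, and a $G$-stable algebraic set $S\subset Z$, such that $S$ and $\sigma^{-1}(S)$ have dimension $<d$ and $\sigma$ is biregular over $Z\setminus S$. This is the canonical resolution of \cite{BM}, applied to the union of the $d$-dimensional irreducible components of $Z$.

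\begin{lem} \label{reduction}
Let $X$ be a nonempty $G$-$\AS$-set of dimension $d$. There exist a compact nonsingular $G$-$\AS$-set $M$ of pure dimension $d$, closed $G$-$\AS$-subsets $A\subset X$ and $B\subset M$ of dimension $<d$, and an equivariant homeomorphism $M\setminus B\to X\setminus A$ with $\AS$-graph. This map is the restriction of a biregular isomorphism between Zariski open subsets of algebraic sets.
\end{lem}

\begin{proof}
Take $\sigma$ and $S$ as above for the Zariski closure $Z$ of $X$, and put $Y:=\sigma^{-1}(X)$. Let $C$ be a connected component of $\widetilde Z$. We claim that $C\cap Y$ or $C\setminus Y$ has dimension $<d$.

The semialgebraic sets $Y$ with this property form a Boolean algebra, so it suffices to treat $Y=\sigma^{-1}(F)$ with $F$ arc-symmetric. If $\dim(C\cap Y)=d$, the interior $U$ of $C\cap Y$ in $C$ is nonempty. Any analytic coordinate ball of $C$ that meets $U$ is contained in $Y$, by arc-symmetry along the segments of the ball that start in $U$. Thus $U$ is closed as well as open, and $U=C$. This proves the claim.

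Let $M$ be the union of the components $C$ such that $\dim(C\setminus Y)<d$. It is $G$-stable, and by the claim the symmetric difference $M\triangle Y$ has dimension $<d$. Let $T$ be the Zariski closure of $S\cup\sigma(M\triangle Y)$. Both $T$ and $\sigma^{-1}(T)$ are $G$-stable algebraic sets of dimension $<d$, and $M$ coincides with $Y$ outside $\sigma^{-1}(T)$. Take $A:=X\cap T$, $B:=M\cap\sigma^{-1}(T)$, and the restriction of $\sigma$ to $M\setminus B$. Its graph is the intersection of the algebraic graph of $\sigma$ with $(M\setminus B)\times Z$, hence an $\AS$-set.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theo} \label{main}
Let $q\in\N$. There is exactly one integer-valued function $\beta_q(\,\cdot\,;G)$ on $G$-$\AS$-sets such that
\begin{enumerate}
\item $\beta_q(X;G)=\beta_q(X';G)$ if there is an equivariant homeomorphism $X\to X'$ with $\AS$-graph,
\item $\beta_q(X;G)=\beta_q(Y;G)+\beta_q(X\setminus Y;G)$ for every equivariant closed inclusion $Y\subset X$,
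\item $\beta_q(X;G)=\dim H_q^G(X)$ if $X$ is compact and nonsingular.
\end{enumerate}
It is given by
$$\beta_q(X;G)=\beta_q(X_k)\qquad\text{for any }k>q.$$
Moreover, 1 holds for all equivariant bijections with $\AS$-graph, 2 holds for all equivariant inclusions, and 3 holds whenever $X$ is a compact Nash manifold.
\end{theo}

\begin{proof}
Fix $k>q$. We check the stronger forms of the three properties for $X\mapsto\beta_q(X_k)$, using the corresponding items of theorem \ref{virtual}.

By lemma \ref{functorial}, the number $\beta_q(X_k)$ is independent of the choices made and is preserved by equivariant bijections with $\AS$-graph.

If $Y\subset X$ is an equivariant inclusion, use the same orbit map for $X$, $Y$ and $X\setminus Y$. Then $X_k$ is the disjoint union of $Y_k$ and $(X\setminus Y)_k$, which gives additivity.

If $X$ is a compact Nash manifold, so is $X_k$ by lemma \ref{quotient}. Lemma \ref{borel} then gives $\beta_q(X_k)=\dim H_q(X_k)=\dim H^G_q(X)$. This proves existence.

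\medskip

Now let $e$ be any function satisfying 1, 2 and 3. Property 2 gives $e(\emptyset)=0$. For $X$ nonempty, 1 and 2 give, in the notation of lemma \ref{reduction},
\begin{equation} \label{recursion}
e(X)=e(M)-e(B)+e(A).
\end{equation}
The term $e(M)$ is prescribed by 3, and $A$ and $B$ have smaller dimension than $X$. So $e$ is unique, by induction on dimension. In particular, $\beta_q(X_k)$ depends neither on $k>q$ nor on the embedding $G\subset O_n(\R)$.
\end{proof}

\subsection{Comparison with the equivariant weight spectral sequence}

Theorem 5.12 of \cite{Pri19} presents the invariant as the Euler characteristic of a row of a spectral sequence. We now recover this part of the statement.

For an $\AS$-set $T$, let $\widetilde E^2_{p,q}(T)$ be the second page of the reindexed weight spectral sequence. In terms of the Nash constructible filtration $\mathcal N$ of the semialgebraic chains with closed supports,
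$$\widetilde E^2_{p,q}(T)=H_{p+q}\big(\mathcal N_{-q}C_*(T)/\mathcal N_{-q-1}C_*(T)\big).$$
Fix $q$ and write $h_p(T):=\widetilde E^2_{p,q}(T)$ for $p\in\Z$. We use the following non-equivariant facts \cite[section 1C, Theorems 3.6 and 3.7]{MP11}.
\begin{itemize}
\item[(a)] $h_p$ is a functor for proper continuous maps with $\AS$-graph.
\item[(b)] For a closed $\AS$-subset $T'\subset T$, inclusion and restriction of chains induce a long exact sequence
$$\cdots\to h_p(T')\to h_p(T)\to h_p(T\setminus T')\to h_{p-1}(T')\to\cdots.$$
\item[(c)] If $T$ is a compact Nash manifold, then $h_p(T)=0$ for $p\neq0$, so that $h_0(T)\cong H_q(T)$ naturally.
\item[(d)] The space $\bigoplus_p h_p(T)$ is finite-dimensional, and $\beta_q(T)=\sum_p(-1)^p\dim h_p(T)$.
\end{itemize}

An orbit map of $\Sigma\times E_{k+1}$ restricts to an orbit map of $\Sigma\times E_k$. This makes $X_k=X_{k+1}\cap\Sigma_k$ a closed subset of $X_{k+1}$, compatibly with the maps of lemma \ref{functorial}.

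In \cite{Pri19}, the group $G$ is embedded in $O_{|G|}(\R)$ and quotients are formed with generators of the algebra of invariant polynomials. Such generators define an orbit map, because the map of lemma \ref{resolvent} factors polynomially through them. The inductive system used there is therefore the system $(X_k)$, up to a shift of the index. The equivariant weight spectral sequence is by definition that of the filtered complex $\varinjlim_k\mathcal NC_*(X_k)$. As inductive limits are exact, its reindexed second page is
$$\widetilde E^2_{p,q}(X;G)=\varinjlim_k h_p(X_k).$$

\begin{prop} \label{comparison}
For $k>q$ and all $p$, the map $\widetilde E^2_{p,q}(X_k)\to\widetilde E^2_{p,q}(X;G)$ is an isomorphism. These spaces are finite-dimensional and vanish unless $0\leq p\leq\dim X$, and
$$\beta_q(X;G)=\sum_{p\in\N}(-1)^p\dim\widetilde E^2_{p,q}(X;G).$$
\end{prop}

\begin{proof}
Fix $k>q$, and call $X$ \emph{good} if $h_p(X_k)\to h_p(X_{k+1})$ is bijective for all $p$. The empty set is good. Compact nonsingular sets are good by (c) and lemma \ref{borel}. Goodness is preserved by equivariant homeomorphisms with $\AS$-graph, by (a) and lemma \ref{functorial}.

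Let $Y\subset X$ be an equivariant closed inclusion. Since $Y_k=X_k\cap Y_{k+1}$, the inclusion of chains of $X_k$ in $X_{k+1}$ maps the sequence (b) for $Y_k\subset X_k$ to the one for $Y_{k+1}\subset X_{k+1}$. By the five lemma, if two of $Y$, $X$ and $X\setminus Y$ are good, so is the third. Lemma \ref{reduction} and induction on dimension now show that every $X$ is good, which is the first assertion.

The vanishing follows by the same induction from (c) and the exact sequences
$$h_p(M_k)\to h_p(U_k)\to h_{p-1}(B_k),\qquad h_p(A_k)\to h_p(X_k)\to h_p(U_k),$$
where $U:=X\setminus A\cong M\setminus B$. Finite dimensionality and the formula are (d) for $T=X_k$.
\end{proof}

\begin{rem}
Theorem \ref{main} and proposition \ref{comparison} together contain Theorem 5.12 of \cite{Pri19}, as well as its Theorem 5.11 (the bound on the rows) and Corollary 5.14 (additivity for all inclusions).
\end{rem}

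\section{Application to Fichou's equivariant virtual Poincar\'e series} \label{secappl}

Let $\beta^G(X)=\sum_{i\in\Z}\beta^G_i(X)u^i$ be the series of \cite[Theorem 3.7]{Fic08}. Each $\beta_i^G$ is additive for equivariant closed inclusions and invariant under equivariant algebraic isomorphisms, such as the one in lemma \ref{reduction}. If $M$ is compact, nonsingular and of pure dimension $d$, equivariant Poincar\'e duality \cite[2.3.5]{Fic08} gives $\beta^G_i(M)=\dim H^G_{d-i}(M)$.

By theorem \ref{main}, the numbers $\beta_q(X;G)$ are the lowest coefficients of the virtual Poincar\'e polynomial $\beta(X_k):=\sum_q\beta_q(X_k)u^q$. Fichou's numbers are its highest coefficients. We put $\beta_q=0$ for $q<0$.

\begin{prop} \label{fichou}
Let $X$ be a $G$-$\AS$-set, $i\in\Z$ and $k\geq1$. If $\dim X<k+i$, then
$$\beta^G_i(X)=\beta_{i+\dim E_k}(X_k).$$
Consequently, $\beta^G$ is invariant under equivariant bijections with $\AS$-graph.
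\end{prop}

\begin{proof}
Fix $i$ and $k$. Both sides vanish on the empty set and satisfy (\ref{recursion}). By induction on dimension, we may therefore assume that $X$ is compact, nonsingular and of pure dimension $d<k+i$. Then $X_k$ is a compact Nash manifold of pure dimension $d+\dim E_k$. Poincar\'e duality and lemma \ref{borel} give
$$\beta_{i+\dim E_k}(X_k)=\dim H_{d-i}(X_k)=\dim H^G_{d-i}(X)=\beta^G_i(X).$$
For the last assertion, take $k$ large and apply lemma \ref{functorial} and theorem \ref{virtual}.
\end{proof}

\begin{ex}
Let $G=\{\pm1\}=O_1(\R)$, so that $E_k$ is the $k$-sphere, and let $G$ act by scalar multiplication on the hyperbola $X=\{xy=1\}\subset\R^2$. The projective closure $\overline X$ is a circle, and its two points at infinity are fixed. So $\overline X_k$ is a circle bundle over $\PP^k(\R)$, and $X_k$ is the complement of two disjoint sections. Hence
$$\beta(X_k)=\big((1+u)-2\big)(1+u+\cdots+u^k)=u^{k+1}-1.$$
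The lowest coefficients give $\sum_q\beta_q(X;G)u^q=-1$, the value found in \cite[Example 5.18]{Pri19}. The highest ones give $\beta^G(X)=u$.
\end{ex}

\end{document}
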